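\documentclass[11pt]{article}
\usepackage[hmargin=2.5cm,vmargin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\mathrm{Hom}}

\title{On the Isomorphy of Group Trellises and Linear Trellises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conti/Boston proved that a reduced linear tail-biting trellis is determined by the
dimensions and the edge-label codes of its span subcodes. We prove an isomorphy
theorem of this kind for all group trellises. The groups may be nonabelian, and the
trellises need not be reduced, connected, or even trim. The invariants are the orders
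and the edge-label codes of certain groups of directed paths, and an explicit finite
list of them suffices. The orders alone determine the underlying graph, while the
codes alone decide whether one trellis maps to the other. The proof gives a
polynomial-time isomorphy test which does not need to know the group structures.

We also characterize linear isomorphy for all linear trellises, determine exactly for
which periods isomorphic linear trellises must be linearly isomorphic, and extend the
Factorization Theorem to all abelian group trellises.
\end{abstract}

\section{Introduction}

A \textit{tail-biting trellis} presents a block code as the set of edge-label sequences
of the cycles of a layered graph. A code has many trellises, and so a basic task of the
theory is to decide when two of them are the same.

The structure theory of \textit{linear trellises} starts with Koetter/Vardy \cite{KV},
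who proved that every reduced linear trellis is a product of elementary ones.
Conti/Boston \cite{CB} explained this result by means of \textit{span subcodes} and
obtained their \textit{Isomorphy Theorem} \cite[\S3.6]{CB}: two reduced linear trellises
are linearly isomorphic if and only if, for each span, their span subcodes have the same
dimension and the same edge-label code. They deduced that isomorphic linear trellises are
linearly isomorphic provided that they are reduced or connected \cite[\S3.7, \S6.2]{CB}.

For \textit{group trellises} they showed that the analogue of the last statement is false,
and they proposed a factorization into pieces of prime order as a problem
\cite[\S3.8]{CB}. Forney \cite{Fo} then extended the factorization to reduced trellises
over finite abelian groups. An isomorphy criterion for that class can be extracted from
his granule decomposition. We know of no criterion for a larger class of group trellises.

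These hypotheses are real restrictions. The dual of a reduced trellis need not be reduced
\cite{GF}, or even trim \cite{CB}, and then the cycles no longer determine the trellis.
Moreover a nonabelian group trellis may have no elementary factorization at all
(Remark \ref{rmk:nofact}). In this paper we remove all of these hypotheses. Instead of
factoring two trellises and comparing the factors, we build the isomorphism directly
inside their fibre product.

\subsection{Contents and contributions of the paper}

\textbf{Section 2} (\textit{Preliminaries}): We fix the terminology and enlarge the set of
spans. A span may now wind several times around the time axis, and each of its ends may be
either pinned to the identity vertex or free.

\medskip\noindent
\textbf{Section 3} (\textit{The Isomorphy Theorem for all group trellises}): This section
answers the following questions for arbitrary group trellises $T$ and $T'$.
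\begin{enumerate}
\item When is there a morphism from $T$ to $T'$?
\item When do $T$ and $T'$ have the same underlying graph?
\item When are $T$ and $T'$ isomorphic?
\end{enumerate}
The answers form our main result, Theorem \ref{thm:main}. Arbitrary labeled graphs are
determined by counting morphisms from \emph{all} graphs \cite{Lo}. Our theorem shows that
for group trellises directed paths and closed paths are enough.

The induction uses a contraction of the graph which is not new. It is Kazda's quotient of a
Maltsev digraph \cite{Ka}, and a similar reduction underlies Kitchens' structure theorem for
group shifts \cite{Ki}. The unlabeled graphs of group endomorphisms, which are special
trellises of length one, were described by Bors \cite{Bors}. The new step is to lift an
isomorphism through the contraction while respecting the labels.

\medskip\noindent
\textbf{Section 4} (\textit{Special classes, isomorphy testing, sharpness}): We show that the
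criterion of \cite{CB} holds with no additional spans for all reduced group trellises. We
then give a polynomial-time isomorphy test, and examples which limit possible improvements.

\medskip\noindent
\textbf{Section 5} (\textit{Linear trellises}): We characterize linear isomorphy with no
hypothesis on the trellises (Theorem \ref{thm:lin}). This part is an application of known
representation theory. Comparing the two isomorphy theorems, we find that the linear
structure of a trellis is not always unique, and we determine the exact range of periods in
which it is (Theorem \ref{thm:unique}).

\medskip\noindent
\textbf{Section 6} (\textit{Factoring abelian group trellises}): We prove that every abelian
group trellis is a product of elementary trellises of prime order and one permutation
trellis (Theorem \ref{thm:fact}).

\section{Preliminaries}

\subsection{Basics on trellises}

Fix a length $n\geq1$ and finite groups $A_i$, $i\in\ZZ_n$, the \textit{alphabets}. Integer
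time indices of sets and maps are read modulo $n$. A \textit{trellis} $T$ consists of finite
vertex sets $V_i$, finite edge sets $E_i$, and maps
$$t:E_i\to V_i,\qquad h:E_i\to V_{i+1},\qquad L:E_i\to A_i,$$
which give the tail, the head, and the label of an edge. We allow parallel edges with equal
labels, so that labels can be forgotten without losing edges. Forgetting them yields the
\textit{unlabeled} trellis $\overline T$.

We call $T$ a \textit{group trellis} if all $V_i,E_i$ are groups and $t,h,L$ are
homomorphisms. It is \textit{linear} if all $V_i,E_i,A_i$ are vector spaces over a finite
field $\FF$ and $t,h,L$ are linear.

A \textit{morphism} $T\to T'$ is a family of maps $V_i\to V_i'$, $E_i\to E_i'$ which commute
with $t$, $h$ and $L$. It need not respect any group structure. If it does, we call it a
\textit{homomorphism}. We write $T\sim T'$ if there is a bijective morphism (the trellises are
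\textit{isomorphic}), and $T\simeq T'$ if there is a bijective linear morphism (they are
\textit{linearly isomorphic}). If $\overline T\sim\overline{T'}$ they are
\textit{structurally isomorphic}.

A \textit{cycle} is a closed path of length $n$ starting in $V_0$. A trellis is \textit{trim}
if $t$ and $h$ are surjective, and \textit{reduced} if every vertex and every edge lies on a
cycle. It is a \textit{permutation trellis} if $t$ and $h$ are bijective. In that case,
following the edges once around the time axis defines a permutation of $V_0$, the
\textit{monodromy}.

\subsection{Spans}

Let $T$ be a group trellis and let $a\leq b$ be integers. The paths
$$v_ae_av_{a+1}\ldots e_{b-1}v_b\qquad(v_i\in V_i,\ e_i\in E_i)$$
form a group under componentwise multiplication. An \textit{open span} of \textit{length}
$b-a$ is the interval $[a,b]$ with each end declared either \textit{pinned} (written $0$) or
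\textit{free} (written $*$). A path has this span if its vertex at each pinned end is the
identity. We thus get four groups
$$\SSS^{00}_{[a,b]}(T),\qquad\SSS^{0*}_{[a,b]}(T),\qquad\SSS^{*0}_{[a,b]}(T),\qquad
\SSS^{**}_{[a,b]}(T).$$
Translating $[a,b]$ by $n$ gives the same span. For each $m\geq1$ we also have the
\textit{closed span} $\ZZ_{mn}$. Its group $\SSS_{\ZZ_{mn}}(T)$ consists of the closed paths of
length $mn$ starting in $V_0$.

For a span $\sss$ of either kind we denote its group by $\SSS_\sss(T)$, and its code of
edge-label sequences by
$$C_\sss(T):=L(\SSS_\sss(T)).$$
The \textit{classical spans} are $\ZZ_n$ and the open spans of length at most $n$ with both
ends pinned. These are the spans of \cite{CB}: the span subcode called $\SSS_{(a,l)}(T)$ there
is $\SSS^{00}_{[a,a+l+1]}(T)$ padded with identity edges.

Finally, let $\Omega(N)$ be the number of prime factors of $N$, counted with multiplicity, and
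put
$$d(T):=\sum_{i\in\ZZ_n}\Omega(|V_i|),\qquad \mu(T):=\min_{i\in\ZZ_n}|V_i|.$$
For a linear trellis over a prime field, $d(T)$ is the sum of the state dimensions.

\section{The Isomorphy Theorem for all group trellises}

\subsection{Blocks and matchings}

A group with two homomorphisms can be viewed as the edge set of a bipartite graph. Such a
graph is a disjoint union of complete blocks, as in Goursat's lemma.

\begin{obs}\label{obs:blocks}
Let $t:G\to X$ and $h:G\to Y$ be homomorphisms of finite groups, with kernels $K^t$ and $K^h$.
Put $K:=K^t\cap K^h$ and $W:=G/K^tK^h$, and let $[e]\in W$ be the class of $e\in G$. Then
$$\tau(t(e)):=[e],\qquad\eta(h(e)):=[e]$$
define surjective homomorphisms $\tau:t(G)\to W$ and $\eta:h(G)\to W$, with kernels
$t(K^h)\cong K^h/K$ and $h(K^t)\cong K^t/K$. There is an edge from $x\in t(G)$ to $y\in h(G)$ if
and only if $\tau(x)=\eta(y)$, and then the edges from $x$ to $y$ form a coset of $K$.
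\end{obs}
\begin{proof}
Only the existence of the edge needs an argument. Let $x=t(e)$ and $y=h(e')$ with $[e]=[e']$.
Write $e^{-1}e'=kk'$ with $k\in K^t$ and $k'\in K^h$. Then $ek=e'k'^{-1}$ has tail $x$ and
head $y$.
\end{proof}

Given two maps $\pi,\pi'$ defined on a set $Y$, a \textit{matching} in $Y$ is a subset $Z$ on
which both maps are injective. It is \textit{perfect} if $\pi(Z)=\pi(Y)$ and $\pi'(Z)=\pi'(Y)$.

\begin{lem}\label{lem:match}
Let $\pi,\pi'$ be homomorphisms defined on a finite group, and let $Y$ be a coset of a subgroup
$N$ with $|\pi(N)|=|\pi'(N)|$. If $Z$ is a matching in $Y$ and $x\in\pi(Y)\setminus\pi(Z)$, then
there is $y\in Y$ such that $\pi(y)=x$ and $Z\cup\{y\}$ is a matching. In particular, every
matching in $Y$ extends to a perfect one.
\end{lem}
\begin{proof}
After a translation we have $Y=N$. Apply Observation \ref{obs:blocks} to the restrictions of
$\pi,\pi'$ to $N$, and put $w:=\tau(x)$. The sets $\tau^{-1}(w)$ and $\eta^{-1}(w)$ both have
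$|\pi(N)|/|W|$ elements, and $Z$ covers equally many elements of each. Since $x$ is not covered,
some $x'\in\eta^{-1}(w)$ is not covered. Let $y$ be an edge from $x$ to $x'$.
\end{proof}

\subsection{The derived trellis}

Let $T$ be an unlabeled group trellis. Applying Observation \ref{obs:blocks} to each $E_i$ gives
groups $K_i^t,K_i^h,K_i,W_i$ and maps $\tau_i,\eta_i$. Note that
\begin{equation}\label{eq:one}
K_i=\SSS^{00}_{[i,i+1]}(T),\quad K^t_i=\SSS^{0*}_{[i,i+1]}(T),\quad
K^h_i=\SSS^{*0}_{[i,i+1]}(T),\quad E_i=\SSS^{**}_{[i,i+1]}(T).
\end{equation}
Let $U_i:=h(E_{i-1})\cap t(E_i)$ be the group of vertices in $V_i$ having both an incoming and
an outgoing edge. The \textit{derived trellis} $DT$ is the unlabeled group trellis with
$$V_i(DT):=W_i,\qquad E_i(DT):=U_{i+1},$$
where $u\in U_{i+1}$ has tail $\eta_i(u)$ and head $\tau_{i+1}(u)$. A homomorphism $\pi:P\to T$
induces a homomorphism $D\pi:DP\to DT$, which on edges is a restriction of $\pi$.

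For an open span $\sss$ on $[a,b]$ with $b>a$, let $\sss^-$ be the span on $[a,b-1]$ with the same
types of ends. For a closed span put $\sss^-:=\sss$. The rule
$$v_ae_av_{a+1}\ldots v_{b-1}e_{b-1}v_b\longmapsto[e_a]\,v_{a+1}\,[e_{a+1}]\ldots
v_{b-1}\,[e_{b-1}]$$
(read cyclically for closed spans) defines a homomorphism
$\delta:\SSS_\sss(T)\to\SSS_{\sss^-}(DT)$, and $\delta\circ\pi=D\pi\circ\delta$.

\begin{lem}\label{lem:delta}
The map $\delta$ is surjective. The order of its kernel depends only on $\sss$ and on the orders
of the groups in \eqref{eq:one}.
\end{lem}
\begin{proof}
Let $w_au_{a+1}w_{a+1}\ldots u_{b-1}w_{b-1}$ have span $\sss^-$. The interior vertices of a
preimage must be the $u_i$. Its first vertex is any element of $\tau_a^{-1}(w_a)$ if the left end
is free. If the left end is pinned it is the identity, which lies in $\tau_a^{-1}(w_a)$ because
then $w_a=1$. The last vertex is chosen in $\eta_{b-1}^{-1}(w_{b-1})$ in the same way. By
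Observation \ref{obs:blocks} there are then exactly $|K_i|$ choices for each edge $e_i$. So the
number of preimages is $\prod_{a\leq i<b}|K_i|$, multiplied by $|K_a^h|/|K_a|$ if the left end is
free and by $|K^t_{b-1}|/|K_{b-1}|$ if the right end is free. For the span $\ZZ_{mn}$ only the
edges have to be chosen, which gives $\prod_{i\in\ZZ_n}|K_i|^m$ preimages.
\end{proof}

\begin{lem}\label{lem:stop}
$D^{d(T)+1}T$ is a permutation trellis with at most $\mu(T)$ vertices at each time.
\end{lem}
\begin{proof}
The order of $W_i$ divides both $|V_i|$ and $|V_{i+1}|$, so $d(DT)\leq d(T)$. If equality holds
then $|V_i|=|W_i|=|V_{i+1}|$ for all $i$. Then $\tau_i$ and $\eta_i$ are bijections defined on all
of $V_i$ and $V_{i+1}$, and so $DT$ is a permutation trellis. Hence one of the first $d(T)+1$
derived trellises is a permutation trellis, and so are all later ones. The vertex sets of a
permutation trellis all have the same size, and $D$ never enlarges a vertex set.
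\end{proof}

\subsection{Lifting isomorphisms}

The next theorem is the core of the paper.

\begin{thm}\label{thm:lift}
Let $\pi:P\to T$ and $\pi':P\to T'$ be homomorphisms of unlabeled group trellises. Let $r\geq0$
and $M\geq1$ be such that $D^rT$ and $D^rT'$ are permutation trellises with at most $M$ vertices
at each time. Suppose that
$$\pi(\SSS_\sss(P))=\SSS_\sss(T),\qquad\pi'(\SSS_\sss(P))=\SSS_\sss(T'),\qquad
|\SSS_\sss(T)|=|\SSS_\sss(T')|$$
for all open spans of length at most $r$ and all closed spans $\ZZ_{mn}$ with $m\leq M$. Then
there is a morphism $f:T\to P$ such that $\pi\circ f=\mathrm{id}$ and $\pi'\circ f$ is an
isomorphism.
\end{thm}
\begin{proof}
Objects attached to $T'$ carry a prime and those attached to $P$ carry a tilde. We use induction
on $r$.

\medskip\noindent\textit{The case $r=0$.}
Let $\varphi,\varphi'$ be the monodromies of $T,T'$. Taking initial vertices identifies
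$\SSS_{\ZZ_{mn}}(T)$ with the group $F_m$ of fixed points of $\varphi^m$, and likewise
$\SSS_{\ZZ_{mn}}(T')$ with $F_m'$. Call $(u,u')$ \textit{$m$-linked} if the initial vertex of some
path in $\SSS_{\ZZ_{mn}}(P)$ is sent to $u$ by $\pi$ and to $u'$ by $\pi'$. By rotating or repeating
that path we see that $(\varphi u,\varphi'u')$ is then $m$-linked, and that $(u,u')$ is $km$-linked
for all $k\geq1$.

We construct an injection $\psi:V_0\to V_0'$ with $\psi\varphi=\varphi'\psi$, such that
$(u,\psi(u))$ is $m$-linked whenever $u$ has least period $m$. We proceed orbit by orbit, in order
of increasing period. Note that such an injection preserves periods.

Let $u$ lie in the next orbit, of period $m\leq M$. For $k<m$ we have $|F_k|=|F_k'|$, so
$\psi(F_k)=F_k'$. Thus all points of $V_0'$ with period less than $m$ are already used. For each
$w\in F_m$ treated so far, choose a path in $\SSS_{\ZZ_{mn}}(P)$ linking $(w,\psi(w))$. These paths
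form a matching for the two surjections of $\SSS_{\ZZ_{mn}}(P)$ onto $F_m$ and $F'_m$. By Lemma
\ref{lem:match} there is an unused $u'\in F'_m$ such that $(u,u')$ is $m$-linked. The period of $u'$
must be exactly $m$, and its whole orbit is unused. Put $\psi(\varphi^ku):=\varphi'^ku'$ for all $k$.

The spans of length $0$ give $|V_0|=|V_0'|$, so in the end $\psi$ is bijective. Now pick a point $u$
in each orbit of $\varphi$, say of period $m$. The component of $u$ in $T$ is a closed path of length
$mn$ with no repeated vertex. Let $f$ send it to a closed path of $P$ linking $(u,\psi(u))$. A path in
a permutation trellis is determined by its initial vertex and its length. Hence
$\pi\circ f=\mathrm{id}$, and $\pi'\circ f$ maps the component of $u$ bijectively onto that of
$\psi(u)$.

\medskip\noindent\textit{The case $r\geq1$.}
By Lemma \ref{lem:delta}, $D\pi$ and $D\pi'$ satisfy the hypotheses with $r-1$ in place of $r$. So
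there is a morphism $g:DT\to DP$ such that $D\pi\circ g=\mathrm{id}$ and $g':=D\pi'\circ g$ is an
isomorphism. It consists of maps $W_i\to\wt W_i$ and $U_i\to\wt U_i\subseteq\wt V_i$. We extend the
latter maps to all of $V_i$, and then define $f$ on edges. All matchings are taken with respect to
$\pi,\pi'$.

By \eqref{eq:one} and the hypotheses, $\pi$ and $\pi'$ map $\ker\wt\tau_i=t(\wt K_i^h)$ onto
$\ker\tau_i$ and $\ker\tau_i'$, and these two groups have the same order. So for each $w\in W_i$ Lemma
\ref{lem:match} applies to the coset $Y_w:=\wt\tau_i^{-1}(g(w))$, and
$$\pi(Y_w)=\tau_i^{-1}(w),\qquad\pi'(Y_w)=\tau_i'^{-1}(g'(w)).$$
The set $g(U_i\cap\tau_i^{-1}(w))$ is a matching in $Y_w$. Extend it to a perfect matching, and let
$Z^t$ be the union of these perfect matchings over all $w$. Since $g'$ is a bijection $W_i\to W_i'$,
the set $Z^t$ is a matching which contains $g(U_i)$ and is mapped onto $t(E_i)$ by $\pi$ and onto
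$t(E_i')$ by $\pi'$. Using $\eta_{i-1}$ instead of $\tau_i$ we get in the same way a matching
$Z^h\supseteq g(U_i)$ which is mapped onto $h(E_{i-1})$ and onto $h(E'_{i-1})$.

Now $\pi(Z^t)\cap\pi(Z^h)=U_i=\pi(g(U_i))$ and $\pi'(Z^t)\cap\pi'(Z^h)=U_i'=\pi'(g(U_i))$. Therefore
$Z^t\cup Z^h$ is again a matching. By the hypotheses for spans of length $0$, it extends to a perfect
matching $Z$ in $\wt V_i$. For $v\in V_i$ let $f(v)$ be the element of $Z$ with $\pi(f(v))=v$. Then
$f':=\pi'\circ f$ is a bijection $V_i\to V_i'$, and by construction
\begin{equation}\label{eq:compat}
\wt\tau_i(f(v))=g(\tau_i(v))\ \text{ for }v\in t(E_i),\qquad
\wt\eta_{i-1}(f(v))=g(\eta_{i-1}(v))\ \text{ for }v\in h(E_{i-1}).
\end{equation}

Next let $v\in V_i$ and $\hat v\in V_{i+1}$ be joined by an edge. Then $\tau_i(v)=\eta_i(\hat v)$, so
$\wt\tau_i(f(v))=\wt\eta_i(f(\hat v))$ by \eqref{eq:compat}. By Observation \ref{obs:blocks} the edges
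of $P$ from $f(v)$ to $f(\hat v)$ form a coset of $\wt K_i$. The group $\wt K_i$ is mapped onto $K_i$ and
onto $K_i'$, and $|K_i|=|K_i'|$. So this coset contains a perfect matching, which $\pi$ maps bijectively
to the edges from $v$ to $\hat v$, and which $\pi'$ maps bijectively to the edges from $f'(v)$ to
$f'(\hat v)$. These matchings define $f$ on $E_i$.

Thus $f$ is a morphism with $\pi\circ f=\mathrm{id}$, and $\pi'\circ f$ is injective on $E_i$. As
$|E_i|=|E_i'|$, it is an isomorphism.
\end{proof}

\subsection{Characterization of group trellis isomorphy}

Call a span \textit{small for $T$} if it is open of length at most $d(T)+1$, or equal to $\ZZ_{mn}$ with
$m\leq\mu(T)$. There are finitely many such spans.

\begin{thm}[Isomorphy Theorem]\label{thm:main}
Let $T$ and $T'$ be arbitrary group trellises with the same length and alphabets.
\begin{enumerate}
\item There is a morphism $T\to T'$ if and only if $C_\sss(T)\subseteq C_\sss(T')$ for all spans $\sss$.
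\item $T$ and $T'$ are structurally isomorphic if and only if $|\SSS_\sss(T)|=|\SSS_\sss(T')|$ for all
spans $\sss$.
\item $T$ and $T'$ are isomorphic if and only if
$$|\SSS_\sss(T)|=|\SSS_\sss(T')|\quad\text{and}\quad C_\sss(T)=C_\sss(T')$$
for all spans $\sss$.
\end{enumerate}
In each case it is enough to check the spans which are small for $T$.
\end{thm}
\begin{proof}
Part 2) is part 3) for trivial alphabets, so we only treat 1) and 3).

For necessity we use a translation, as in \cite[\S3.7]{CB}. A morphism $T\to T'$ sends the identity cycle
to a cycle $z$ whose labels are all trivial. Multiplying the vertices and edges of $T'$ on the left by the
corresponding components of $z^{-1}$ is an automorphism of $T'$. So we may assume that the morphism
preserves identity vertices. It then induces label-preserving maps $\SSS_\sss(T)\to\SSS_\sss(T')$, which are
bijective if the morphism is.

For sufficiency let $P$ be the \textit{fibre product}, given by
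$$V_i(P):=V_i\times V_i',\qquad E_i(P):=\{(e,e')\in E_i\times E_i'\mid L(e)=L(e')\}.$$
It is a group trellis, and its projections $\pi,\pi'$ are homomorphisms. The group $\SSS_\sss(P)$ consists
of the pairs in $\SSS_\sss(T)\times\SSS_\sss(T')$ with equal label sequences. Hence $\pi$ maps it onto
$\SSS_\sss(T)$ if and only if $C_\sss(T)\subseteq C_\sss(T')$, and symmetrically for $\pi'$. Also, if
$f:\overline T\to\overline P$ is a morphism with $\pi\circ f=\mathrm{id}$, then $\pi'\circ f$ preserves
labels.

Put $r:=d(T)+1$ and $M:=\mu(T)$. In case 3) the spans of length $0$ give $d(T')=d(T)$ and
$\mu(T')=\mu(T)$. So by Lemma \ref{lem:stop} we can apply Theorem \ref{thm:lift} to $\pi,\pi'$, and
$\pi'\circ f$ is the required isomorphism. In case 1) we apply Theorem \ref{thm:lift} to the pair
$\pi,\pi$. It gives $f$ with $\pi\circ f=\mathrm{id}$, and $\pi'\circ f$ is the required morphism.
\end{proof}

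\begin{rmk}
The isomorphism need not respect the group structures, and these invariants cannot force it to: a state
group $\ZZ_4$ can sometimes be replaced by $\ZZ_2\times\ZZ_2$ without changing the labeled graph
\cite[\S3.8]{CB}. We do not classify group trellises up to bijective homomorphism. For linear trellises
the corresponding problem is solved in Section \ref{sec:lin}.
\end{rmk}

\section{Applications: special classes, isomorphy testing, sharpness}

\subsection{Trim and reduced trellises}

Under the usual hypotheses fewer spans are needed.

\begin{cor}\label{cor:trim}
If $T$ and $T'$ are trim, then in parts 2) and 3) of Theorem \ref{thm:main} it is enough to check all
closed spans and all open spans with both ends pinned.
\end{cor}
\begin{proof}
Give each edge in $E_i$ the weight $1/|E_i|$. In a trim group trellis the total weight entering a vertex of
$V_i$ and the total weight leaving it both equal $1/|V_i|$. No weight leaves the set of vertices reachable
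from a given vertex, so no weight enters it. Hence every path can be continued to a closed path.

It follows that the restriction $\SSS^{00}_{[a,c]}(T)\to\SSS^{0*}_{[a,b]}(T)$ is surjective for all large
$c$. Its kernel is isomorphic to $\SSS^{00}_{[b,c]}(T)$. So the order and the code of $\SSS^{0*}_{[a,b]}(T)$
are determined by those of spans with pinned ends. The same holds for $\SSS^{*0}_{[a,b]}(T)$ by symmetry.

Finally, view closed paths as periodic paths. For all large multiples $m$ of a suitable integer, the
restriction $\SSS_{\ZZ_{mn}}(T)\to\SSS^{**}_{[a,b]}(T)$ is surjective, with kernel isomorphic to
$\SSS^{00}_{[b,a+mn]}(T)$. This determines the remaining orders and codes.
\end{proof}

\begin{cor}\label{cor:red}
Two reduced group trellises are isomorphic if and only if $|\SSS_\sss(T)|=|\SSS_\sss(T')|$ and
$C_\sss(T)=C_\sss(T')$ for all classical spans $\sss$.
\end{cor}
\begin{proof}
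We show that the classical spans determine the data in Corollary \ref{cor:trim}. Pad short paths with
identity edges. Let $b-a>n$. The first edge of a path in $\SSS^{00}_{[a,b]}$ lies on a cycle, and that cycle,
read from time $a$, belongs to $\SSS^{00}_{[a,a+n]}$. Dividing by it we get
$$\SSS^{00}_{[a,b]}=\SSS^{00}_{[a,a+n]}\cdot\SSS^{00}_{[a+1,b]},\qquad
\SSS^{00}_{[a,a+n]}\cap\SSS^{00}_{[a+1,b]}=\SSS^{00}_{[a+1,a+n]}.$$
By induction on $b-a$ this determines the order and the code of $\SSS^{00}_{[a,b]}$. Similarly, let $\Delta$ be
the group of cycles repeated $m$ times. Every vertex lies on a cycle, so
$\SSS_{\ZZ_{mn}}=\Delta\cdot\SSS^{00}_{[0,mn]}$, and the intersection of the two factors is isomorphic to
$\SSS^{00}_{[0,n]}$.
\end{proof}

\subsection{Testing isomorphy}

\begin{cor}
There is a polynomial-time algorithm which, given two group trellises as labeled graphs only, decides whether
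they are isomorphic and finds an isomorphism if there is one.
\end{cor}
\begin{proof}
The construction in Theorems \ref{thm:lift} and \ref{thm:main} uses only the graphs. Indeed $P$ is defined by
the labels, and $W_i$ is the set of connected components of the bipartite graph $E_i$ (isolated vertices
omitted). So we can derive $P$, $T$ and $T'$ a total of $d(T)+1$ times, and the number of vertices never grows.
Being $m$-linked, for $m\leq\mu(T)$, is a reachability question. All remaining steps extend a matching inside a
set defined by the graphs. If $T\sim T'$, Lemma \ref{lem:match} shows that greedy extension always succeeds,
whatever choices were made earlier. So we run the construction and check the result, and we answer ``no'' if
anything fails.
\end{proof}

\subsection{Sharpness}

The first two examples concern the bounds in the definition of small spans.

\begin{ex}
Paths of length $d(T)+1$ must be inspected. Let $d\geq1$ and $n=d+1$. For $c=1,2$ let $T_c$ be the minimal
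conventional trellis of the code $\langle(1,0,\ldots,0,c)\rangle\leq\FF_3^n$. Then $d(T_c)=d$ and
$T_1\not\sim T_2$. A path with at most $d$ edges is a combination of pieces of consecutive copies of the
generating cycle. Each piece has its own coefficient and carries at most one nonzero label. Rescaling the
coefficients shows that $T_1$ and $T_2$ have the same orders and codes for all spans with at most $d$ edges.
\end{ex}

\begin{ex}
The bound $m\leq\mu(T)$ cannot be improved beyond a constant factor. Let $k\geq4$ be even and let $\alpha$ generate
$\FF_{2^k}^*$. Take the unlabeled permutation trellises with vertex groups $\FF_{2^k}$ whose monodromies are
multiplication by $\alpha$ and by $\alpha^3$. They are not isomorphic, but they agree on all open spans and on
$\ZZ_{mn}$ for all $m<(2^k-1)/3$.
\end{ex}

One may hope for a similar criterion for realizations on other graphs, with each boundary state of a fragment
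either pinned or free. This already fails for one constraint with three state variables.

\begin{ex}
Consider the following linear codes in $(\FF_2^2)^3$:
$$\{((a,b),(b,c),(c,a))\mid a,b,c\in\FF_2\},\qquad\{((a,b),(a,c),(a,b+c))\mid a,b,c\in\FF_2\}.$$
In both, pinning any $0,1,2,3$ of the three states leaves $8,2,1,1$ words respectively. Join two words if they share
a state. Then the first code is connected and the second is not, so no renaming of states identifies them.
\end{ex}

\section{Applications: linear trellises}\label{sec:lin}

\subsection{Characterization of linear isomorphy}

Let $T$ be a linear trellis. Its doubly infinite paths form a module $B(T)$ over $\FF[x,x^{-1}]$, where $x$ shifts by
$n$ steps. For a polynomial $f$ with $f(0)\neq0$ and a module $N$, let $N[f]$ be the submodule killed by $f$. Put
$$\SSS_f(T):=B(T)[f],\qquad C_f(T):=L(\SSS_f(T)).$$
For $f=x^m-1$ we recover the closed span $\ZZ_{mn}$. Call $f$ \textit{primary} if it is a power of a monic irreducible
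polynomial other than $x$.

An unlabeled linear trellis is a representation of the quiver of type $\wt A_{2n-1}$ with arrows
$V_i\leftarrow E_i\to V_{i+1}$. There are two families of basic examples.
\begin{itemize}
\item Let $\sss$ be an open span on $[a,b]$ (with both ends free if $a=b$). The trellis $X_\sss$ has as a basis the
edges $e_a,\ldots,e_{b-1}$ and the vertices $v_a,\ldots,v_b$ of a generic path, except that pinned vertices are set to
$0$. Here $t(e_j)=v_j$ and $h(e_j)=v_{j+1}$.
\item Let $f$ be primary. The permutation trellis $X_f$ has all its spaces equal to $\FF[x]/(f)$, and its monodromy is
multiplication by $x$. Its generic path is the doubly infinite path through $1$ at time $0$.
\end{itemize}
Taking the image of the generic path identifies the spaces of linear morphisms as
$$\Hom(X_\sss,\overline T)=\SSS_\sss(T),\qquad\Hom(X_f,\overline T)=\SSS_f(T).$$
We use two published results on finite-dimensional representations.
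\begin{itemize}
\item[(a)] The $X_\sss$ and $X_f$ are the indecomposable representations of this quiver (the string and band modules
\cite{DF,BR}). Every representation is a direct sum of them, uniquely up to isomorphism and order.
\item[(b)] If $\dim\Hom(X,N)=\dim\Hom(X,N')$ for all indecomposable $X$, then $N\cong N'$ \cite{A,Bon}.
\end{itemize}
The next proof is a standard argument from Auslander's theory of morphisms (see \cite{Ri}), applied to the label map.

\begin{thm}\label{thm:lin}
Two arbitrary linear trellises $T,T'$ are linearly isomorphic if and only if
$\dim\SSS_\sss(T)=\dim\SSS_\sss(T')$ and $C_\sss(T)=C_\sss(T')$ whenever $\sss$ is an open span or a primary polynomial.
\end{thm}
\begin{proof}
Necessity is clear. Conversely, decompose $\overline T$ as in (a). The generic path of a summand $X_\sss$ has its label
sequence in $C_\sss(T)=C_\sss(T')$. So there is a label-preserving linear morphism from that summand to $T'$. Adding these
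up gives a linear morphism $u:T\to T'$. Symmetrically we get $u':T'\to T$.

For large $k$ Fitting's lemma gives $T=T_1\oplus T_0$, where $T_1$ and $T_0$ are the image and the kernel of $(u'u)^k$. In
the same way $uu'$ gives $T'=T_1'\oplus T_0'$. The maps $u,u'$ inject $T_1$ and $T_1'$ into each other, so
$T_1\simeq T_1'$. As $u,u'$ preserve labels, all labels of $T_0$ and $T_0'$ are zero. By (b) we have
$\overline T\simeq\overline{T'}$, so $T_0\simeq T_0'$ by the uniqueness in (a). Hence $T\simeq T'$.
\end{proof}

\subsection{Uniqueness of the linear structure}

Fix a decomposition of $\overline T$ as in (a). The summands $X_f$ add up to a permutation trellis $Q$, which we identify
with the module $B(Q)$. The order of its monodromy is the \textit{period} of $T$. Since $Q$ is a homomorphic image of
$\overline T$, the period is $1$ if $T$ is connected or if every vertex lies on a cycle.

Let $\theta_1,\ldots,\theta_\kappa$ be the generic paths of the summands $X_\sss$ having both ends pinned, padded with
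zeros. A doubly infinite path of $X_\sss$ has a constant coefficient along each shift of the generic path, and this
coefficient is zero if $\sss$ has a free end. Therefore $B(T)=B^0\oplus Q$, where $B^0\cong(\FF^{\ZZ})^\kappa$ consists of
the locally finite sums $\sum_{j,k}c_{jk}x^k\theta_j$. In particular
\begin{equation}\label{eq:dim}
\SSS_f(T)=B^0[f]\oplus Q[f],\qquad\dim\SSS_f(T)=\kappa\deg f+\dim Q[f].
\end{equation}

\begin{thm}\label{thm:unique}
Let $\FF=\FF_q$ have characteristic $p$, and let $m=m_0p^j$ with $p\nmid m_0$. The following are equivalent.
\begin{enumerate}
\item Whenever $T\sim T'$ are linear trellises and the period of $T$ divides $m$, we have $T\simeq T'$.
\item $p^j\leq2$, and $q$ generates the group of units modulo $m_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume 2), and let $T\sim T'$ be as in 1). By Theorem \ref{thm:main} the dimensions and codes agree for all open spans and
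for all polynomials $x^k-1$. By \eqref{eq:dim}, letting $k\to\infty$ gives $\kappa=\kappa'$. Hence
$\dim Q[x^k-1]=\dim Q'[x^k-1]$ for all $k$. So $\dim Q=\dim Q'$, and $x^m-1$ kills $Q'$ as well as $Q$.

By 2) the cyclotomic polynomials $\Phi_s$ with $s\mid m_0$ are irreducible over $\FF$. They are pairwise coprime, and
\begin{equation}\label{eq:cyc}
x^{sp^i}-1=\prod_{s'\mid s}\Phi_{s'}^{p^i}.
\end{equation}
Let $f_0=\Phi_s^{p^i}$. Induction on $s$ gives $\dim Q[f_0]=\dim Q'[f_0]$. Moreover $C_{f_0}$ is obtained from
$C_{x^{sp^i}-1}$ by applying the product of the other factors in \eqref{eq:cyc}. So $C_{f_0}(T)=C_{f_0}(T')$.

Now let $f$ be primary and put $f_0:=\gcd(f,x^m-1)$. Then $Q[f]=Q[f_0]$ and $Q'[f]=Q'[f_0]$. Since $p^j\leq2$, either
$f_0=1$ or $f_0$ is one of the polynomials just treated. By \eqref{eq:dim} we get $\dim\SSS_f(T)=\dim\SSS_f(T')$. We also get
$$L(Q[f])\subseteq C_{f_0}(T)=C_{f_0}(T')\subseteq C_f(T').$$
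Next, each $\theta_j$ has the same span and labels as some path of $T'$. Substituting these paths for the $\theta_j$ shows
that $L(B^0[f])\subseteq C_f(T')$. So $C_f(T)\subseteq C_f(T')$, and equality holds by symmetry. Theorem \ref{thm:lin} now
gives $T\simeq T'$.

Conversely, suppose 2) fails. We give two invertible linear maps of order dividing $m$ which are not similar, but whose
$k$-th powers have equally many fixed points for every $k$. They are then conjugate as permutations. So they are the
monodromies of permutation trellises with zero labels which violate 1).

If $q$ does not generate the units modulo $m_0$, then $\Phi_{m_0}$ has two distinct irreducible factors $f_1,f_2$, of equal
degree. Take multiplication by $x$ on $\FF[x]/(f_1)$ and on $\FF[x]/(f_2)$. In both, all nonzero vectors have period $m_0$.

If $p^j>2$, take unipotent maps with Jordan types $(2,2)$ and $(3,1)$ for odd $p$, or $(3,3)$ and $(4,2)$ for $p=2$. Their
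order is $p$, respectively $4$. If $p^i$ is the largest power of $p$ dividing $k$, then the $k$-th power of a map of type
$(\lambda_1,\lambda_2)$ has a fixed space of dimension $\min(\lambda_1,p^i)+\min(\lambda_2,p^i)$. This number is the same for
the two maps in each pair.
\end{proof}

The case $m=1$ contains the uniqueness results of \cite{CB} for reduced and for connected trellises. Together with Corollary
\ref{cor:red} it gives back the Isomorphy Theorem of \cite{CB}. Over $\FF_2$, uniqueness holds for $m=1,2,3,5,6$ and fails for
$m=4,7,8$.

\section{Applications: factoring abelian group trellises}

In this section all groups are abelian and written additively. The \textit{product} $T\otimes T'$ has vertex sets
$V_i\times V_i'$ and edge sets $E_i\times E_i'$, and the label of $(e,e')$ is $L(e)+L(e')$.

Let $\sss$ be an open span on $[a,b]$, let $\alpha=\alpha_a\ldots\alpha_{b-1}$ be a label sequence, and let $p$ be a prime. The
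\textit{elementary trellis} $\alpha|(\sss,p)$ is $X_\sss$ over $\FF_p$, where the edge $\sum c_je_j$ with integers
$0\leq c_j<p$ has label $\sum c_j\alpha_j$. As anticipated in \cite[\S3.8]{CB}, this labeling need not be a homomorphism. For
reduced trellises the following theorem comes down to the decomposition of Forney \cite{Fo}.

\begin{thm}\label{thm:fact}
Every abelian group trellis is isomorphic to a product of elementary trellises $\alpha|(\sss,p)$ and one permutation trellis.
\end{thm}
\begin{proof}
Let $\theta\in\SSS_\sss(T)$ be a path with an assigned prime $p$. Its \textit{cells} are its edges and its unpinned vertices.
Replacing the basis elements of $X_\sss$ by the corresponding cells, with coefficients read in $\{0,\ldots,p-1\}$, defines a
morphism $X_\sss\to\overline T$. Indeed the maps $t,h$ of $X_\sss$ only move or delete coordinates.

We claim that there are finitely many such paths, a permutation trellis $Q$, and a morphism $\rho:Q\to\overline T$ sending some
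cycle of $Q$ to the zero cycle, such that the sum of all these morphisms is an isomorphism from their product to $\overline T$.
The theorem follows by pulling back the labels to each factor, since $L$ is additive. So we may forget the labels.

Say that a family of cells $y$, with primes $p_y$, \textit{represents} a quotient $G/H$ if the sums $\sum c_yy$ with
$0\leq c_y<p_y$ lie in $G$ and meet each coset of $H$ exactly once. A family may also include $Q$, in which case an arbitrary
value of $\rho$ is added to the sum. Every quotient is represented by some family of elements, by taking a composition series.
If families represent the successive quotients of a chain, then their union represents the whole. The claim says that all cells
in $V_i$, with $Q$, represent $V_i$, and likewise for $E_i$.

The claim is trivial for a permutation trellis. By Lemma \ref{lem:stop} we may assume that it holds for $DT$. The isomorphism for
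$DT$ preserves zero vertices, and so it yields the following facts.
\begin{itemize}
\item[(i)] All cells in $U_i$, with $Q$, represent $U_i$. The same holds for $W_i$.
\item[(ii)] The cells in $U_i$ which are last edges of paths with a pinned right end represent $U_i\cap\ker\tau_i$. Indeed their
sums are the edges of $DT$ with zero head.
\item[(iii)] The cells in $W_i$ which are free initial vertices represent $W_i/\tau_i(U_i)$. Indeed the sums of the other cells,
with $Q$, are the vertices of $DT$ having an incoming edge.
\end{itemize}
The mirror images of (ii) and (iii) hold for $\eta$.

Lift each path of $DT$ to $T$ by Lemma \ref{lem:delta}, keeping its prime. Lift $\rho$ in the same way: the edges of $Q$ become the
vertices of a new permutation trellis, and each vertex $z$ of $Q$ becomes an edge, which is sent to an edge of $T$ in the class
$\rho(z)$ with the required endpoints. Over the zero cycle we choose zero edges. Then add the following short paths for each $i$:
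\begin{itemize}
\item[(A)] edges representing $K_i$, with both ends pinned;
\item[(B)] edges in $K_i^h$ whose tails represent $\ker\tau_i/(U_i\cap\ker\tau_i)$, with only the right end pinned;
\item[(C)] edges in $K_i^t$ whose heads represent $\ker\eta_i/(U_{i+1}\cap\ker\eta_i)$, with only the left end pinned;
\item[(D)] single vertices representing $V_i/(t(E_i)+h(E_{i-1}))$.
\end{itemize}

Consider the cells in $V_i$. By (i), the interior vertices of the lifted paths, with $Q$, represent $U_i$. The tails from (B)
represent $(U_i+\ker\tau_i)/U_i$. By (iii), the free initial vertices of the lifted paths represent $t(E_i)/(U_i+\ker\tau_i)$.
Symmetrically, the heads from (C) and the free final vertices of the lifted paths represent
$$h(E_{i-1})/U_i\cong(t(E_i)+h(E_{i-1}))/t(E_i).$$
The vertices from (D) represent the remaining quotient. So all the cells together represent $V_i$.

Consider the cells in $E_i$. Those from (A) represent $K_i$. By (ii), the edges from (B) and the last edges of the lifted paths with
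a pinned right end represent $K_i^h/K_i\cong\ker\tau_i$. Symmetrically, the edges from (C) and the first edges of the lifted paths
with a pinned left end represent $K_i^t/K_i\cong(K_i^t+K_i^h)/K_i^h$. The remaining cells lift the cells in $W_i$, so by (i) they
represent, with $Q$, the quotient $E_i/(K_i^t+K_i^h)$. This proves the claim.
\end{proof}

\begin{rmk}\label{rmk:nofact}
The permutation factor need not split into pieces of prime order. For $n=1$, multiplication by a generator of $\FF_4^*$ on $\FF_4$ has
order $3$, so it is not a product of two permutations of two points.

Commutativity cannot be dropped either. Let $n=2$, $V_0=S_3$ and $V_1=1$. Let $E_0,E_1$ be distinct subgroups of order $2$, mapped to
$V_0$ by inclusion. In any product as in Theorem \ref{thm:fact} the number $|t(E_0)||h(E_1)|/|U_0|$ divides $|V_0|$, whereas here these
numbers are $4$ and $6$. Theorem \ref{thm:main} applies to this trellis all the same.
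\end{rmk}

\end{document}
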